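\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\env}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\nrisk}{\bar\rho}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\intr}{int}
\newcommand{\problem}[1]{\begin{center}\fbox{\parbox{0.94\textwidth}{#1}}\end{center}}

\title{\LARGE\bf Risk-Sensitive Model Predictive Control:\\ Exact Stability Conditions and Sharp Prediction Horizons}
\author{Claude}
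\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies model predictive control (MPC) of linear systems with stochastic multiplicative uncertainty, when cost and stability are assessed by a nested coherent risk measure. Under hard convex constraints, we show that a stabilizing MPC law exists if and only if the unconstrained system is stabilizable and the constraints can be met from all states near the origin. A convex terminal cost then yields exponential stability, for every horizon, on the whole interior of the maximal robust control invariant set. For the unconstrained problem we determine the shortest horizon that guarantees stability with no terminal cost. If the optimal cost is at most $\gamma$ times the state penalty, this horizon is $(1+o(1))\gamma\ln\gamma$ for every coherent risk measure other than an expectation, and $(2+o(1))\gamma\ln\ln\gamma$ for an expectation. The last result improves the standard $\gamma\ln\gamma$ bound even for deterministic linear-quadratic control.
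\end{abstract}

\section{Introduction}\label{sec:intro}

A controller for a safety-critical system has to respect its constraints in every scenario, and it should weigh costly outcomes more heavily than their probability alone suggests. Singh, Chow, Majumdar, and Pavone \cite{SCMP} proposed a Model Predictive Control (MPC) scheme that does both, by minimizing a time-consistent composition of coherent risk measures \cite{Artzner,Ruszczynski}. Their main theorem \cite[Section 7]{SCMP} gives risk-sensitive exponential stability provided that a single linear gain renders an ellipsoid robustly invariant and, at the same time, decreases a quadratic terminal cost in risk. The theory was later extended to nonlinear Markovian switching systems \cite{Sopasakis} and to risk envelopes learned from data \cite{Schuurmans}. These extensions also start from a terminal set and a terminal cost that satisfy a decrease condition.

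Three questions about such schemes remain.

{\bf Existence:} Terminal conditions are sufficient for stability. For which systems can they be met? Constraints are imposed surely while stability is measured in risk, so a stabilizing input may violate the constraints however close to the origin it starts.

{\bf Domain of attraction:} The certified states are those that can be steered surely into the terminal set. How much of the feasible region can be certified?

{\bf Prediction horizon:} If the terminal cost is omitted, how far must the controller look ahead, and does the answer depend on its attitude to risk?

\emph{Statement of Contributions}: Our contribution has three parts. First, we replace the hypothesis of \cite{SCMP} with a necessary and sufficient one (Theorem~\ref{thm:main}). Stabilizability and constraint satisfaction may be checked separately, with different inputs, and the risk measure need not be polytopic. Second, we construct a convex terminal cost for which MPC is persistently feasible and exponentially stabilizing on the entire interior of the maximal robust control invariant set, with closed-loop cost tending to the optimum as the horizon grows. In Example~\ref{ex:bet} this domain is exactly the set of stabilizable states, and no terminal cost that is finite on a compact terminal set satisfies the decrease condition. Third, for the unconstrained problem we find the worst-case stabilizing horizon, to leading order, for every coherent risk measure (Theorem~\ref{thm:horizon}). In terms of the ratio $\gamma$ of optimal cost to state penalty, it is asymptotic to $\gamma\ln\gamma$ under any amount of risk aversion and to $2\gamma\ln\ln\gamma$ under risk neutrality.

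Our constrained result has a deterministic predecessor in \cite{Boccia}, where long horizons are shown to stabilize compact subsets of the interior of the viability kernel. In that setting a stabilizing gain automatically has small invariant ellipsoids, which is what fails here. We use barrier functions, as in \cite{Wills}, and a finite tail as terminal cost, as in \cite{Magni} and, with a weighted and optimized tail, in \cite{Perez}. The new step is Lemma~\ref{lem:barrier}.

Our horizon analysis builds on relaxed dynamic programming \cite{Rantzer,GruneRantzer}. For deterministic systems, the best bound in terms of $\gamma$ that we know of is that of \cite{Grune,GPSW}, which is approximately $\gamma\ln\gamma$; see the survey \cite{Kohler}. Gr\"une \cite{Grune} showed that his estimate is tight over general nonlinear systems. Part (a) of Theorem~\ref{thm:horizon} carries this bound over to nested risk, and we claim no new idea there. Finite-horizon linear-quadratic controllers are studied in \cite{Li,Shi} and, with noise in continuous time, in \cite{Lu}. To our knowledge, neither the $\gamma\ln\ln\gamma$ law nor its failure under risk aversion has been observed. The proofs use two classical tools of harmonic analysis: the Rademacher--Menshov dyadic decomposition, as applied to triangular truncation in \cite{KP}, and Fej\'er's polynomials \cite{Zygmund}.

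\emph{Organization}: Section~\ref{sec:risk} recalls nested risk measures, and Section~\ref{sec:model} describes the model and the problem. Section~\ref{sec:stab} derives the basic cost estimates. Section~\ref{sec:mpc} treats constrained MPC and Section~\ref{sec:horizon} the prediction horizon. Section~\ref{sec:conc} lists what remains open. The longer proofs are in the appendices.

\section{Review of Dynamic Risk Theory}\label{sec:risk}

The disturbances $w_0,w_1,\ldots$ are independent and take values in a set of \emph{modes} $\{1,\ldots,L\}$, with a positive probability mass function (pmf) $p$. A coherent risk measure has the form \cite{Artzner}
\[
\rho(Z)=\max_{q\in\env}\sum_{j=1}^L q(j)Z(j),
\]
where the \emph{risk envelope} $\env$ is a nonempty compact convex set of pmfs. We assume throughout that each mode has positive weight under some $q\in\env$. This holds whenever $p\in\env$, as it does for the Conditional Value-at-Risk $\mathrm{CVaR}_\alpha$, whose envelope is $\{q: q\le p/\alpha\}$. With the convention $0\cdot\infty=0$, $\rho$ extends to costs in $[0,\infty]$, and $\rho(Z)$ is finite exactly when every $Z(j)$ is. We call $\rho$ \emph{risk-neutral} if $\env$ is a single point, and \emph{risk-averse} otherwise.

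For a function $Z$ of $(w_0,\ldots,w_{k-1})$, the \emph{nested risk} $\nrisk(Z)$ is obtained by applying $\rho$ in $w_{k-1}$, then in $w_{k-2}$, and so on. The dynamic risk measure of \cite{Ruszczynski,SCMP} is $\rho_{0,k}(Z_0,\ldots,Z_k)=\nrisk(Z_0+\cdots+Z_k)$. Like $\rho$, the map $\nrisk$ is monotone, translation invariant, positively homogeneous, and subadditive. It dominates the expectation under independent modes drawn from any $q\in\env$.

\section{Model Description and Problem Formulation}\label{sec:model}

We consider the system and stage cost
\begin{equation}\label{eq:sys}
x_{k+1}=A_{w_k}x_k+B_{w_k}u_k,\qquad C(x,u)=\|x\|_Q^2+\|u\|_R^2,
\end{equation}
with $Q,R\succ0$, and write $x^+$ for the random successor of $x$. An \emph{input} is a sequence in which $u_k$ is a function of $w_0,\ldots,w_{k-1}$. Its cost is $J(x_0,u)=\lim_k\nrisk\big(\sum_{t<k}C(x_t,u_t)\big)$. The constraint sets $\X$ and $\U$ are compact and convex and contain the origin in their interiors. An input is \emph{admissible} for $x_0$ if $x_k\in\X$ and $u_k\in\U$ for all $k$ in every scenario. It is \emph{stabilizing} if $\nrisk(\|x_k\|^2)\to0$.

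\begin{definition}[Risk-Sensitive Exponential Stability \cite{SCMP}]
A closed-loop system is uniformly globally risk-sensitive exponentially stable (UGRSES) if there are $c\ge0$ and $\lambda\in[0,1)$ such that $\nrisk(\|x_k\|^2)\le c\lambda^k\|x_0\|^2$ for all $k$ and $x_0$. It is uniformly locally so (ULRSES) with domain $\Omega$ if the bound holds for all $x_0$ in a bounded neighborhood $\Omega$ of the origin.
\end{definition}

\problem{{\bf Optimization Problem $\mathcal{OPT}$} --- Given $x_0$, find the infimum $J^*(x_0)$ of $J(x_0,u)$ over all inputs that are both admissible and stabilizing.}

Let $\cC$ be the set of states that have an admissible input. It is convex by linearity and compact by a diagonal argument. Call $\cS\subseteq\X$ a \emph{safe set} if it is compact and convex, $0\in\intr\cS$, and every $x\in\cS$ has a $u\in\U$ with $x^+\in\cS$ surely. We use two conditions.
\begin{itemize}
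\item[(S)] Every $x_0$ has a stabilizing input, not necessarily admissible.
\item[(V)] $0\in\intr\cC$. Equivalently, a safe set exists; $\cC$ is then the largest one.
\end{itemize}
Condition (S) does not involve the constraints, and (V) does not involve the risk measure.

For a stage cost $\ell$, define the monotone operator
\[
(T_\ell V)(x)=\inf_u\big\{\ell(x,u)+\rho(V(x^+))\big\}.
\]
By dynamic programming \cite{Ruszczynski}, $T_\ell^nV$ is the optimal nested risk of the $n$-step problem with terminal cost $V$. All our stage costs are $C$ plus a convex, lower semicontinuous (lsc) function with values in $[0,\infty]$. Hence, if $V\ge0$ is convex and lsc, so is $T_\ell V$, and a finite infimum is attained at a unique $u$. We write $\ell_c$ for the stage cost equal to $C$ on $\X\times\U$ and to $+\infty$ elsewhere.

\section{Risk-Sensitive Stability}\label{sec:stab}

This section collects three estimates. The first is the relaxed value iteration argument of \cite{Rantzer,GruneRantzer}, written for nested risk. Here and below, $\beta=1-1/\gamma$.

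\begin{lemma}[Value Iteration]\label{lem:vi}
Let $W_n=T_\ell^n0$ and $\gamma>1$, and suppose $W_n(x)\le\gamma\ell(x,u)$ for all $n,x,u$. Then $W_n\ge(1-\beta^n)W_k$ for all $n,k$. If $W_{M+1}(x)$ is finite and attained at $u$, then
\begin{equation}\label{eq:relax}
\rho(W_M(x^+))\le W_M(x)-(1-\gamma\beta^M)\,\ell(x,u).
\end{equation}
\end{lemma}
\begin{proof}
The first claim is trivial if $n=0$ or $k=0$. If it holds for $n$, then for every $u$,
\[
\ell+\rho(W_n(x^+))\ge\beta^n\ell+(1-\beta^n)\big[\ell+\rho(W_k(x^+))\big]\ge\Big(\frac{\beta^n}{\gamma}+1-\beta^n\Big)W_{k+1}(x).
\]
The last factor is $1-\beta^{n+1}$, which completes the induction. For the minimizing $u$ we obtain $\ell+\rho(W_M(x^+))=W_{M+1}(x)\le W_M(x)+\beta^MW_{M+1}(x)\le W_M(x)+\gamma\beta^M\ell$.
\end{proof}

\begin{lemma}[Uniform Contraction]\label{lem:contract}
Assume (S). For each $\delta>0$ there are $\tau\ge1$ and an input depending linearly on $x_0$ such that $\nrisk(\|x_\tau\|^2)\le\delta\|x_0\|^2$. Moreover, there is a $\gamma$ with $(T_C^n0)(x)\le\gamma\|x\|_Q^2$ for all $n,x$.
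\end{lemma}
\begin{proof}
Superpose stabilizing inputs for the standard basis vectors, and let $x_k^{(i)}$ be their trajectories. By Cauchy--Schwarz and subadditivity, $\nrisk(\|x_k\|^2)\le\|x_0\|^2\sum_i\nrisk(\|x_k^{(i)}\|^2)$, and the sum tends to zero. Now take $\delta=1/2$. The first $\tau$ stage costs total at most $c\|x_0\|^2$ in each of the finitely many scenarios. Thus $T_C^\tau(2c\|\cdot\|^2)\le2c\|\cdot\|^2$. Iterate, and note that $T_C^n0$ increases with $n$.
\end{proof}

The third estimate joins (S) and (V). Given a safe set $\cS$ with gauge $g(x)=\inf\{t>0:x\in t\cS\}$, define the convex lsc barrier
\[
h(x)=\Big(\frac{g(x)}{1-g(x)}\Big)^2\ \text{ on }\intr\cS,\qquad h(x)=+\infty\ \text{ elsewhere},
\]
and put $\ell_h(x,u)=\ell_c(x,u)+h(x)$.

\begin{lemma}[Barrier Controllability]\label{lem:barrier}
Assume (S). For every safe set there is a $\gamma>1$ such that $T_{\ell_h}^n0\le\gamma h$ for all $n$.
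\end{lemma}
\begin{proof} See Appendix~\ref{app:barrier}. \end{proof}

The idea is to mix the safe input with a small share of the stabilizing one, the share being proportional to the distance from the boundary. The gain in risk is of first order in the share, while the loss caused by the curvature of $h$ is of second order.

\section{Model Predictive Control Problem}\label{sec:mpc}

The terminal cost $V_f$ takes values in $[0,\infty]$, so that it includes the terminal constraint.

\problem{{\bf Optimization Problem $\mathcal{MPC}$} --- Given the current state $x_0=x$ and a horizon $N\ge1$, compute
\[
V_N(x)=\min_u\ \nrisk\Big(\sum_{k=0}^{N-1}\ell_c(x_k,u_k)+V_f(x_N)\Big)=(T_{\ell_c}^NV_f)(x)
\]
subject to \eqref{eq:sys}, and apply the first element of an optimal input.}

Let $\mathcal X_N=\{x:V_N(x)<\infty\}$, and let $J_N^{\mathrm{cl}}$ be the cost of the closed loop. The next lemma adapts the argument of \cite{SCMP,Sopasakis} to terminal costs that may be unbounded on their domain.

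\begin{lemma}[Unbounded Terminal Costs]\label{lem:terminal}
Let $V_f\ge0$ be convex and lsc, with $V_f(x)=O(\|x\|^2)$ near the origin and $T_{\ell_c}V_f\le(1-\kappa)V_f$ for some $\kappa\in(0,1)$. For each $N\ge1$ there is a $\lambda<1$ such that, for all $x\in\mathcal X_N$, the MPC law satisfies
\[
x^+\in\mathcal X_N\ \text{surely},\qquad \rho(V_N(x^+))\le\lambda V_N(x),\qquad J_N^{\mathrm{cl}}(x)\le V_N(x)\le V_f(x).
\]
\end{lemma}
\begin{proof} See Appendix~\ref{app:main}. \end{proof}

We can now state the main result.

\begin{theorem}[Exact Condition for Stability with MPC]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] Every state in some neighborhood of the origin has an admissible stabilizing input.
\item[(ii)] Conditions (S) and (V) hold.
\item[(iii)] For some terminal cost and horizon, the MPC law is admissible and ULRSES on a neighborhood of the origin.
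\end{enumerate}
Suppose they hold. Take any safe set $\cS$, take $\gamma$ from Lemma~\ref{lem:barrier}, choose $M$ with $\gamma\beta^M\le1/2$, and set $V_f=2\,T_{\ell_h}^M0$. Then for every $N\ge1$:
\begin{enumerate}
\item[(a)] Problem $\mathcal{MPC}$ is persistently feasible on $\mathcal X_N$, and $\intr\cS\subseteq\mathcal X_N\subseteq\cC$.
\item[(b)] There are $c\ge0$ and $\lambda<1$ such that, for all $k$ and all $x_0\in\intr\cS$,
\[
\nrisk(\|x_k\|^2)\le c\,\lambda^k\,\frac{\|x_0\|^2}{(1-g(x_0))^2}.
\]
\item[(c)] If $\cS=\cC$, then $J_N^{\mathrm{cl}}(x)\to J^*(x)$ as $N\to\infty$, for every $x\in\intr\cC$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:main}. \end{proof}

With $\cS=\cC$, a single controller is therefore ULRSES, at a common rate, on every compact neighborhood of the origin in $\intr\cC$. No controller is admissible outside $\cC$.

\begin{remark}
If the offline problem of \cite{SCMP} is feasible, its quadratic cost, restricted to its terminal set, satisfies the hypotheses of Lemma~\ref{lem:terminal}. The stability theorem of \cite{SCMP} is thus a special case of that lemma. By monotonicity of $T_{\ell_c}$, the hypotheses also pass from two terminal costs to their largest common convex lsc minorant. So any boundary points of $\cC$ certified in \cite{SCMP} can be retained.
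\end{remark}

\begin{remark}
With our $V_f$, problem $\mathcal{MPC}$ is one convex program on a scenario tree of depth $N+M$, whose last $M$ stages have cost $2\ell_h$. The design needs the gauge of a safe set. We do not claim that $\cC$ is easy to compute or that $M$ is small.
\end{remark}

\begin{example}[Stability without a Closed Terminal Set]\label{ex:bet}
Let $x^+=x+u$ in mode 1 and $x^+=x-u$ in mode 2, with $\X=\U=[-1,1]$. Suppose $\bar q=\max_{q\in\env}q(2)<1/2$, as for $p=(0.9,0.1)$ and $\mathrm{CVaR}_{0.5}$. The feedback $u=-(1-2\bar q)x$ gives $\rho((x^+)^2)=4\bar q(1-\bar q)x^2$, so (S) holds. The input $u=0$ shows that $\cC=[-1,1]$. Theorem~\ref{thm:main} gives exponential stability on $(-1,1)$.

Admissibility forces $|u|\le1-|x|$. Hence the states $\pm1$ cannot move, and the domain in the theorem cannot be enlarged. Also $1-|x|$ at most doubles at each step, so the constant in (b) must blow up at the boundary.

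Finally, suppose $V_f$ is finite exactly on a compact set other than $\{0\}$, and let $a$ be a point of largest modulus in that set. Only $u=0$ keeps both successors of $a$ in the set, so $(T_{\ell_c}V_f)(a)\ge C(a,0)+V_f(a)>V_f(a)$. No such terminal cost satisfies the decrease condition. In particular, the offline problem of \cite{SCMP} is infeasible.
\end{example}

\section{Length of the Prediction Horizon}\label{sec:horizon}

We now drop the constraints and the terminal cost. In this section $W_n=T_C^n0$, and the MPC law with horizon $N$ applies the minimizer in $W_N=T_CW_{N-1}$. For $\gamma>1$, let $\cG(\gamma)$ be the class of all data $(A_j,B_j,Q,R)$, of any dimensions, such that
\[
W_n(x)\le\gamma\|x\|_Q^2\qquad\text{for all }n,x.
\]
By Lemma~\ref{lem:contract}, every system satisfying (S) belongs to some $\cG(\gamma)$. Let $N_\rho(\gamma)$ be the least integer such that every horizon $N\ge N_\rho(\gamma)$ makes the closed loop UGRSES for every member of $\cG(\gamma)$.

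\begin{theorem}[Sharp Stabilizing Horizons]\label{thm:horizon}
As $\gamma\to\infty$,
\[
N_\rho(\gamma)=\begin{cases}(1+o(1))\,\gamma\ln\gamma&\text{if $\rho$ is risk-averse},\\[2pt] 2\gamma\ln\ln\gamma+O(\gamma)&\text{if $\rho$ is risk-neutral}.\end{cases}
\]
More precisely:
\begin{enumerate}
\item[(a)] For any $\rho$, the closed loop is UGRSES if $\gamma\beta^{N-1}<1$. Hence $N_\rho(\gamma)\le\gamma\ln\gamma+2$.
\item[(b)] Suppose $\rho(1_E)=\rho(1_{E^c})=1$ for some set $E$ of modes. For every $N\ge2$ with $\gamma\beta^{N-1}>1$, the closed loop fails to be UGRSES for some member of $\cG(\gamma)$.
\item[(c)] For any risk-averse $\rho$, $N_\rho(\gamma)\ge\gamma\ln\gamma-3\gamma\ln\ln\gamma-O(\gamma)$, with a constant depending on $\rho$.
\item[(d)] For risk-neutral $\rho$, the closed loop is UGRSES if $(\lceil\log_2\gamma\rceil+3)^2\beta^{N-1}\le1$.
\item[(e)] For large $\gamma$, some deterministic single-input member of $\cG(\gamma)$ has an unstable closed loop at a horizon $N=2\gamma\ln\ln\gamma+O(\gamma)$.
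\end{enumerate}
\end{theorem}
\begin{proof}
For (a), note that $N\ge2$, so $\|x\|_Q^2\le W_{N-1}(x)\le\gamma\|x\|_Q^2$. Inequality \eqref{eq:relax} with $M=N-1$ gives $\rho(W_{N-1}(x^+))\le(\beta+\beta^{N-1})W_{N-1}(x)$, and $\beta+\beta^{N-1}<1$. Parts (b) and (c) are proved in Appendix~\ref{app:averse}, part (d) in Appendix~\ref{app:upper}, and part (e) in Appendix~\ref{app:lower}. The asymptotic formulas follow because $\gamma-1\le1/\ln(1/\beta)\le\gamma$.
\end{proof}

Part (b) covers the worst-case risk measure when $L\ge2$. It also covers $\mathrm{CVaR}_\alpha$ whenever the modes split into two sets of probability at least $\alpha$, which includes both risk-averse settings of the first experiment in \cite{SCMP}. For these measures the threshold in (a) is exact, apart from the case of equality.

The two regimes differ for the following reason. A risk-averse cost has kinks. While one branch of the scenario tree dominates the risk, the controller can let the state grow in another branch at almost no predicted cost, and it can do so again at each decision. An expectation of quadratic costs has no kinks, and the errors caused by truncating the horizon partly cancel along a trajectory.

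\section{Conclusion and Future Work}\label{sec:conc}

For linear systems with multiplicative uncertainty, risk-sensitive MPC can stabilize a neighborhood of the origin under hard constraints whenever any controller can, and it can do so on the whole interior of the feasible region. Without constraints or terminal cost, the horizon it needs depends on whether the risk measure is an expectation.

Three problems remain. First, for risk-averse measures not covered by Theorem~\ref{thm:horizon}(b), our bounds differ by a term of order $\gamma\ln\ln\gamma$. Second, the lower bounds use systems whose dimension grows with $\gamma$, and shorter horizons may suffice in fixed dimension. Third, we have not determined the shortest tail $M$ in the constrained design.

\appendix

\section{Proof of Lemma \ref{lem:barrier}}\label{app:barrier}

The gauge $g$ is sublinear and comparable to the Euclidean norm. By Lemma~\ref{lem:contract} there are $\tau$ and an input $u^b$, linear in the initial state $x$, whose trajectory satisfies $\nrisk(g(x_\tau^b)^2)\le g(x)^2/4$. There are finitely many scenarios up to time $\tau$. So for some $K\ge1$ independent of $x$,
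\[
g(x_k^b)\le Kg(x),\qquad u_k^b\in Kg(x)\,\U\qquad(k\le\tau).
\]
The claim is trivial if $x=0$ or $g(x)\ge1$, so fix $x$ with $s=g(x)\in(0,1)$. Scaling an input that keeps $x/s$ in $\cS$ gives an input $u^a$ with $x_k^a\in s\cS$ and $u_k^a\in s\U$. Apply
\[
u=(1-\theta)u^a+\theta u^b,\qquad\theta=\eta(1-s),\qquad\eta=\frac1{16K^2}.
\]
Since $\theta K\le1-s$, we have $u_k\in s(2-s)\U\subseteq\U$. Put $\xi_k=g(x_k^b)/s\in[0,K]$ and $t_k=\eta(\xi_k-1)$, so that $|t_k|\le\eta K\le1/16$. Sublinearity gives
\[
g(x_k)\le s\big(1+(1-s)t_k\big),\qquad 1-g(x_k)\ge(1-s)(1-st_k)>0.
\]
Therefore
\[
\frac{g(x_k)}{1-g(x_k)}\le\frac{s}{1-s}\Big(1+\frac{t_k}{1-st_k}\Big)\le\frac{s}{1-s}\,(1+t_k+2t_k^2),
\]
and squaring yields $h(x_k)\le(1+2t_k+8t_k^2)h(x)\le2h(x)$.

From $\xi\le\xi^2+1/4$ we get $\nrisk(\xi_\tau)\le1/2$, that is, $\nrisk(t_\tau)\le-\eta/2$. Hence
\[
\nrisk(h(x_\tau))\le(1-\eta+8\eta^2K^2)\,h(x)=(1-\eta/2)\,h(x).
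\]
Moreover $x_k\in2s\cS$, $u_k\in2s\U$, and $s^2\le h(x)$. So $\ell_h(x_k,u_k)\le c\,h(x)$ for $k<\tau$, with $c\ge1$ independent of $x$. For $\gamma=2\tau c/\eta$ it follows that
\[
T_{\ell_h}^\tau(\gamma h)\le\big(\tau c+\gamma(1-\eta/2)\big)h=\gamma h.
\]
By monotonicity, $T_{\ell_h}^n0\le T_{\ell_h}^{n\tau}0\le T_{\ell_h}^{n\tau}(\gamma h)\le\gamma h$. \qed

\section{Proof of Lemma \ref{lem:terminal} and Theorem \ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:terminal}]
Put $V_0=V_f$. Monotonicity gives $V_N\le V_{N-1}\le V_f$, so under the MPC law
\begin{equation}\label{eq:decrease}
C(x,u)+\rho(V_N(x^+))\le C(x,u)+\rho(V_{N-1}(x^+))=V_N(x).
\end{equation}
This shows that $x^+\in\mathcal X_N$ surely and, by iteration, that $J_N^{\mathrm{cl}}\le V_N$.

Let $\bar C$ be the maximum of $C$ on $\X\times\U$. We claim that $V_{n+1}\le(1-\kappa)V_n+\kappa n\bar C$. For $n=0$ this is the hypothesis. If it holds for $n$ and $u$ attains a finite value $V_{n+1}(x)$, then
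\[
V_{n+2}(x)\le C(x,u)+(1-\kappa)\rho(V_n(x^+))+\kappa n\bar C\le(1-\kappa)V_{n+1}(x)+\kappa(n+1)\bar C,
\]
which proves the claim. Under the MPC law we thus have $\rho(V_N(x^+))\le(1-\kappa)V_N(x)+\kappa N\bar C$. Where $V_N(x)\ge2N\bar C$, this is at most $(1-\kappa/2)V_N(x)$. On the remaining set $V_N$ is bounded, and it is $O(\|x\|^2)$ near the origin. So $V_N(x)\le\Gamma\|x\|_Q^2$ on that set for some $\Gamma>1$, and \eqref{eq:decrease} gives $\rho(V_N(x^+))\le(1-1/\Gamma)V_N(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (i). Statement (i) gives (V) directly and (S) by scaling. It remains to derive (a)--(c) from (ii), since (a) and (b) imply (iii).

Let $W_n=T_{\ell_h}^n0$. By Lemma~\ref{lem:barrier}, $W_n\le\gamma h\le\gamma\ell_h$, so Lemma~\ref{lem:vi} applies. Also $M\ge1$, so $2h\le V_f\le2\gamma h$. For $x\in\intr\cS$, multiplying \eqref{eq:relax} by two gives a $u$ with $\ell_h(x,u)+\rho(V_f(x^+))\le V_f(x)$. Therefore
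\[
T_{\ell_c}V_f\le V_f-h\le\Big(1-\frac1{2\gamma}\Big)V_f\qquad\text{on }\intr\cS,
\]
and $V_f=\infty$ elsewhere. Lemma~\ref{lem:terminal} now gives (a). It also gives
\[
\nrisk(\|x_k\|_Q^2)\le\nrisk(V_N(x_k))\le\lambda^kV_N(x_0)\le2\gamma\lambda^kh(x_0),
\]
which is (b).

For (c), we have $J^*\le J_N^{\mathrm{cl}}\le V_N$ on $\intr\cC$. The function $J^*$ is convex and finite on this open set, hence continuous. Fix $x\in\intr\cC$ and $\theta<1$ with $x/\theta\in\intr\cC$. Let $u$ be admissible and stabilizing for $x/\theta$; its trajectory stays in $\cC$. The input $\theta u$ from $x$ is then admissible and stabilizing, and it satisfies $g(x_k)\le\theta$. Consequently
\[
V_N(x)\le\theta^2J(x/\theta,u)+\frac{2\gamma}{(1-\theta)^2}\,\nrisk\big(g(x_N)^2\big),
\]
and the last term tends to zero. Thus $\limsup_NV_N(x)\le\theta^2J^*(x/\theta)$. Let $\theta\to1$.
\end{proof}

\section{Lower Bounds for Risk-Averse Measures}\label{app:averse}

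Both constructions use a weighted shift $\Sigma$ on $\reals^n$, $n\ge2$, defined by
\[
\Sigma e_k=\sqrt\beta\,e_{k+1}\ \ (k\le n-2),\qquad\Sigma e_{n-1}=\sqrt{\gamma-1}\,e_n,\qquad\Sigma e_n=0.
\]
Summing geometric series gives, for all $c\in\reals^n$,
\begin{equation}\label{eq:chain}
\sum_{t\ge0}\|\Sigma^tc\|^2\le\gamma\|c\|^2,\qquad\sum_{t=0}^{n-2}\|\Sigma^te_1\|^2=\gamma-\gamma\beta^{n-1},\qquad\sum_{t=0}^{n-1}\|\Sigma^te_1\|^2=\gamma.
\end{equation}
Thus a cost $\gamma\beta^{n-1}$ is visible with horizon $n$ and invisible with any shorter one.

\begin{proof}[Proof of Theorem~\ref{thm:horizon}(b)]
Choose $\gamma'\in(1,\gamma)$ with $\gamma'\beta'^{\,N-1}>1$, where $\beta'=1-1/\gamma'$. Build $\Sigma$ with parameter $\gamma'$ and $n=N$. Let $Q=I$ and $R=r=\min\{\gamma-\gamma',\ \gamma'\beta'^{\,N-1}-1\}$, and set
\[
x^+=(e_1^\top x+u)\,e_1\ \text{ for modes in }E,\qquad x^+=\Sigma x\ \text{ for modes in }E^c.
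\]
The feedback $u=-e_1^\top x$ costs at most $(\gamma'+r)\|x\|^2$ in every scenario, so the system is in $\cG(\gamma)$. By \eqref{eq:chain}, the same feedback shows that
\[
W_{N-1}(e_1)\le r+\gamma'-\gamma'\beta'^{\,N-1}\le\gamma'-1.
\]
Some $q\in\env$ is supported on $E^c$. Under it the input has no effect on the state, so $W_{N-1}(\Sigma e_1)\ge\gamma'-1$. At the state $e_1$ the controller minimizes
\[
1+ru^2+\max\big\{(1+u)^2W_{N-1}(e_1),\ W_{N-1}(\Sigma e_1)\big\},
\]
and so it chooses $u=0$. The state then stays at $e_1$ as long as the modes lie in $E$. Some $q\in\env$ is supported on $E$, so $\nrisk(\|x_k\|^2)\ge1$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horizon}(c)]
We first show that $O(\ln\gamma)$ steps of any risk-averse measure imitate a worst case. Choose a mode $j$ and pmfs $q^+,q^-\in\env$ with $2\delta:=q^+(j)-q^-(j)>0$. Let $m=\lceil\delta^{-2}\ln\gamma\rceil$ and $i_0=m(q^-(j)+\delta)$. Let $G$ be the event that mode $j$ occurs at least $i_0$ times in $m$ given steps. By Hoeffding's inequality, $G$ has probability at least $1-e^{-2m\delta^2}\ge1-\gamma^{-2}$ under $q^+$, and so does $G^c$ under $q^-$. In particular,
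\begin{equation}\label{eq:amplify}
\nrisk(1_{G^c})\ge1-\gamma^{-2}.
\end{equation}
Put $\tau=m+2$, $\kappa=2\tau^2$, and $r=3\kappa\tau$. Let $n$ be the largest integer with $\gamma\beta^{n-1}\ge27\tau^3$, and let $N=n+\tau$. Then $N=\gamma\ln\gamma-3\gamma\ln\ln\gamma+O(\gamma)$. We take $\gamma$ large, so that $n>\tau$.

\emph{The system.} The state consists of a scalar $z$, two registers $s_{t,i}$ and $y_{t,i}$ indexed by $0\le i\le t\le m$, and a chain $c\in\reals^n$. Write $b=1$ if the current mode is $j$ and $b=0$ otherwise. The dynamics are
\begin{gather*}
s_{0,0}^+=z,\qquad y_{0,0}^+=2z+u,\qquad s_{t+1,i+b}^+=s_{t,i},\qquad y_{t+1,i+b}^+=y_{t,i}\quad(t<m),\\
z^+=\sum_{i\ge i_0}y_{m,i},\qquad c^+=\Sigma c+\Big(\sum_{i<i_0}s_{m,i}\Big)e_1,
\end{gather*}
with all unlisted entries set to zero. The index $i$ counts occurrences of mode $j$. With $x'=(z,s,y)$, the stage cost is $\kappa\|x'\|^2+\|c\|^2+ru^2$.

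\emph{Membership in $\cG(\gamma)$.} Apply $u=-2z$, so that nothing new enters $y$, and fix any scenario. By Cauchy--Schwarz, the squares of all values ever taken by $z$, together with the initial $\|s\|^2$, total at most $\tau\|x'\|^2$. Likewise, the squares of all values fed to the chain total at most $\tau^2\|x'\|^2$. Register entries survive at most $\tau$ steps, and values fed to the chain at different times never share a coordinate. By \eqref{eq:chain}, the total cost is at most
\[
\gamma\|c\|^2+\big(\gamma\tau^2+O(\tau^4)\big)\|x'\|^2\le\gamma\big(\|c\|^2+\kappa\|x'\|^2\big)
\]
for large $\gamma$.

\emph{Inputs that matter.} Give each coordinate a phase modulo $\tau$: phase $0$ for $z$, phase $t+1$ for $s_{t,i}$ and $y_{t,i}$, and phase $k-1$ for $c_k$. Every mode advances the phase by one, and the input enters at phase one. Start from a state supported on a single phase. Inputs applied when that phase has advanced to a nonzero value generate a component that stays orthogonal to the rest of the state. They only add cost, so they may be deleted, and the MPC input is zero at any such nonzero phase. Similarly, inputs cannot reach values already in the chain.

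Let $e_z$ and $e_c$ be the unit vectors of $z$ and $c_1$, and put $v_k=W_k(e_z)$ and $d_k=W_k(e_c)$. By \eqref{eq:chain}, $d_n=\gamma$ and $d_{n-\tau}\le\gamma-27\tau^3$. Starting at $e_z$ with $Y=2+u$, the state $\tau$ steps later is $Ye_z$ on $G$ and $e_c$ on $G^c$. Hence, for $k\ge0$,
\begin{equation}\label{eq:cycle}
v_{k+\tau}=\min_Y\Big\{\kappa+r(Y-2)^2+\kappa(m+1)(1+Y^2)+\nrisk\big(Y^2v_k1_G+d_k1_{G^c}\big)\Big\}.
\end{equation}

\emph{Instability.} Taking $k=n-\tau$ and $Y=0$ in \eqref{eq:cycle} gives
\[
v_n\le\kappa\tau+4r+d_{n-\tau}=26\tau^3+d_{n-\tau}\le\gamma-1.
\]
The MPC law at $e_z$ solves \eqref{eq:cycle} with $k=n$. Let $Y_0=\sqrt{\gamma/(\gamma-1)}\le5/4$. For $0\le Y\le Y_0$ we have $Y^2v_n\le d_n$, so the last term of \eqref{eq:cycle} equals $Y^2v_n+(d_n-Y^2v_n)\nrisk(1_{G^c})$. By \eqref{eq:amplify}, half the derivative of the objective on this interval is at most
\[
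r(Y-2)+\kappa\tau Y+Yv_n\gamma^{-2}\le-\tfrac94\kappa\tau+\tfrac54\kappa\tau+\tfrac54\gamma^{-1}<0.
\]
The objective is convex, so its minimizer satisfies $Y\ge Y_0$. The MPC law is homogeneous, and the cycle repeats whenever $G$ occurs. Taking expectations under $q^+$, we obtain from $x_0=e_z$
\[
\nrisk(\|x_{k\tau}\|^2)\ge\big(Y_0^2(1-\gamma^{-2})\big)^k=(1+1/\gamma)^k\to\infty.
\]
Therefore $N_\rho(\gamma)>N$.
\end{proof}

\section{Upper Bound for Risk-Neutral Measures}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:horizon}(d)]
Write $\E$ for expectation under the single pmf in $\env$. By the Riccati recursion, the $W_n$ are quadratic forms. They increase to a form $V(x)=x^\top Px\le\gamma\|x\|_Q^2$ with $T_CV=V$. Let $Fx$ be the minimizer in $T_CV$, and write $u=Fx+v$. Completing the square gives
\begin{equation}\label{eq:square}
C(x,u)+\E V(x^+)=V(x)+|v|^2,\qquad|v|^2:=v^\top\big(R+\E[B_w^\top PB_w]\big)v.
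\end{equation}
Put $n=N-1$, $D=V-W_n$, and $\Delta=W_{n+1}-W_n$. These are positive semidefinite forms, and $D\le\beta^nV$ by Lemma~\ref{lem:vi}. For any $u$, \eqref{eq:square} gives
\[
W_{n+1}(x)\le C(x,u)+\E W_n(x^+)=V(x)+|v|^2-\E D(x^+),
\]
with equality for the MPC input. In other words,
\begin{equation}\label{eq:delta}
\Delta(x)+\E D(x^+)\le D(x)+|v|^2,\qquad\text{with equality under MPC}.
\end{equation}

\emph{An estimate for arbitrary inputs.} Fix $k$ and an adapted sequence $v_0,\ldots,v_{k-1}$, and set $a^2=\sum_{t<k}\E|v_t|^2$. Let $b=\lceil\log_2\gamma\rceil$ and $\Lambda=b+(1-e^{-1/2})^{-1}<b+2.55$. We claim that
\begin{equation}\label{eq:RM}
\Big(\sum_{t<k}\E\Delta(x_t)\Big)^{1/2}\le\beta^{n/2}\big(V(x_0)^{1/2}+\Lambda a\big).
\end{equation}
The left side is a seminorm of the trajectory, which is linear in $(x_0,v)$. If $v=0$, then \eqref{eq:delta} telescopes to $\sum_t\E\Delta(x_t)\le D(x_0)\le\beta^nV(x_0)$. So we may assume $x_0=0$.

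For an interval $I$, let $x^I$ be the trajectory generated by the $v_s$ with $s\in I$ alone. By \eqref{eq:square}, $\E V(x_t^I)$ grows by at most $\E|v_t|^2$ at each step in $I$. After $I$ it contracts by the factor $\beta$ at each step, because $C\ge V/\gamma$. Let $I'$ be an interval to the right of $I$, with $e$ integers strictly between them. Telescoping \eqref{eq:delta} from $t_0=\min I'$ gives
\begin{equation}\label{eq:block}
\sum_{t\in I'}\E\Delta(x_t^I)\le\E D(x_{t_0}^I)\le\beta^{n+e}\sum_{s\in I}\E|v_s|^2.
\end{equation}

The state $x_t$ is the sum of the contributions of the $v_s$ with $s<t$. Partition the pairs $s<t$ into the following families of rectangles $I\times I'$.
\begin{itemize}
\item For each $i=1,\ldots,b$: $I$ and $I'$ are the left and right halves of a dyadic interval of length $2^i$.
\item For each $d\ge1$: $I$ is a dyadic interval of length $2^b$ and $I'=I+d\,2^b$.
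\end{itemize}
Within a family the intervals $I$ are disjoint, and so are the intervals $I'$. Each family contributes the process equal to $x_t^I$ for $t\in I'$ and to zero at other times. By \eqref{eq:block}, its squared seminorm is at most $\beta^na^2$ for a family of the first kind. For the $d$th family of the second kind it is at most $\beta^{n+(d-1)2^b}a^2\le\beta^n\exp(1-d)\,a^2$, since $2^b\ge\gamma$. The triangle inequality proves \eqref{eq:RM}.

\emph{The closed loop.} Now let $v$ be generated by the MPC law. Sum the equality \eqref{eq:delta} over $t<k$. Since \eqref{eq:square} gives $\E V(x_k)\le V(x_0)+a^2$, we obtain from \eqref{eq:RM}
\[
a^2\le\E D(x_k)+\sum_{t<k}\E\Delta(x_t)\le\beta^n\Big[V(x_0)+a^2+\big(V(x_0)^{1/2}+\Lambda a\big)^2\Big].
\]
The coefficient of $a^2$ on the right is $\beta^n(1+\Lambda^2)<\beta^n(b+3)^2\le1$. Hence $a^2\le c\,V(x_0)$, with $c$ independent of $k$ and $x_0$. By \eqref{eq:square}, the closed-loop cost $J^{\mathrm{cl}}$ satisfies
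\[
\|x\|_Q^2\le J^{\mathrm{cl}}(x)\le(1+c)\gamma\|x\|_Q^2.
\]
It also satisfies $\E J^{\mathrm{cl}}(x^+)\le J^{\mathrm{cl}}(x)-\|x\|_Q^2$. So $\E J^{\mathrm{cl}}(x_k)$ decays geometrically, and the closed loop is UGRSES.
\end{proof}

\section{Lower Bound for Risk-Neutral Measures}\label{app:lower}

Let $\sigma=\pi\big/\sum_{l=1}^m l^{-1}$. Let $\mathsf H$ be the symmetric $m\times m$ matrix, indexed from $0$, with $\mathsf H_{ij}=1/(i+j+1)$ if $i+j<m$ and $\mathsf H_{ij}=0$ otherwise. Write $\one$ for the all-ones vector and $\mathrm i=\sqrt{-1}$.

\begin{lemma}[Truncated Hilbert Matrix]\label{lem:hilbert}
As $m\to\infty$, the entry of index $0$ of $(I+\sigma^2\mathsf H^2)^{-1}\one$ tends to $-1$.
\end{lemma}
\begin{proof}
The vector is the real part of $(I+\mathrm i\sigma\mathsf H)^{-1}\one$. Let $\mathsf K_{ij}=1/(j+1)$ for $j\ge i$ and $\mathsf K_{ij}=0$ otherwise. Comparing both matrices with the full Hilbert matrix, the absolute sum of row $i$ of $\mathsf H-\mathsf K$ is at most
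\[
\sum_{j=m-i}^{m-1}\frac1{i+j+1}+\sum_{j<i}\frac1{i+j+1}+\sum_{j\ge i}\frac{i}{(j+1)^2}\le3.
\]
Suppose $(I+\mathrm i\sigma\mathsf K)\phi=\psi$, and put $S_j=\sum_{l\ge j}\phi_l/(l+1)$, with $S_m=0$. Then
\[
\phi_j=\psi_j-\mathrm i\sigma S_j,\qquad\Big(1+\frac{\mathrm i\sigma}{j+1}\Big)S_j=S_{j+1}+\frac{\psi_j}{j+1}.
\]
Hence $\sigma|S_j|\le\pi\|\psi\|_\infty$, and $(I+\mathrm i\sigma\mathsf K)^{-1}$ has norm at most $1+\pi$ on $\ell^\infty$. By a Neumann series, replacing $\mathsf H$ with $\mathsf K$ changes the inverse by $O(\sigma)$ in this norm.

For $\psi=\one$, subtracting consecutive rows gives $(1+\mathrm i\sigma/(j+1))\phi_j=\phi_{j+1}$, where $\phi_m:=1$. Thus
\[
\phi_0=\prod_{l=1}^m(1+\mathrm i\sigma/l)^{-1}=\exp\big(-\mathrm i\pi+O(\sigma^2)\big)\to-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horizon}(e)]
Take $m=\lfloor\sqrt\gamma\rfloor$, and let $d$ be the largest integer with $\beta^d\ge36\sigma^2$. Then $d=2\gamma\ln\ln\gamma+O(\gamma)$. Put $N=d-m$ and $n=d-2m$, which is positive for large $\gamma$.

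Let $f_l=1/(m-l)$ for $0\le l\le2m$, $l\ne m$, and let $f_m=0$. These are the coefficients of Fej\'er's polynomial \cite[Chapter VIII]{Zygmund}. They sum to zero, and the classical bound $|\sum_{l=1}^m\sin(l\omega)/l|\le3$ gives
\begin{equation}\label{eq:fejer}
\Big|\sum_lf_le^{\mathrm il\omega}\Big|\le6\qquad\text{for all real }\omega.
\end{equation}

\emph{The system.} In every mode, the system is the delay line $x_t=(u_{t-1},\ldots,u_{t-d})$. Its stage cost is
\[
\sum_{k=1}^d\frac{\beta^{k-1}}{\gamma}\,u_{t-k}^2+y_t^2+\beta^{N-1}u_t^2,\qquad y_t=\sigma\sum_{l=0}^{2m}f_l\,u_{t-n-l}.
\]
This has the form \eqref{eq:sys} with $Q,R\succ0$. Apply the zero input from a state $x$ with entries $x(k)$. The first term contributes $\sum_k(\beta^{k-1}-\beta^d)x(k)^2$ in total. By \eqref{eq:fejer} and Parseval's identity, the second contributes at most $36\sigma^2\|x\|^2\le\beta^d\|x\|^2$. The total is at most $\sum_k\beta^{k-1}x(k)^2\le\gamma\|x\|_Q^2$, so the system is in $\cG(\gamma)$.

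\emph{The MPC input at the state $\one$.} Here $u_s=1$ for $-d\le s<0$. Since $\sum_lf_l=0$, we may replace $u$ with $u-1$ in the formula for $y_t$. So $y_t=0$ for $0\le t<n$. The remaining outputs within the horizon depend only on $u=(u_0,\ldots,u_{m-1})$, and
\[
y_{N-1-i}=\sigma\big(\mathsf H(u-\one)\big)_i\qquad(0\le i<m).
\]
The other two terms of the cost give $u_s^2$ the total weight $\omega_s=\beta^{N-1}+1-\beta^{N-1-s}$, and $0\le1-\omega_s\le s/\gamma$. With $\mathsf D=\mathrm{diag}(\omega_0,\ldots,\omega_{m-1})$, the controller therefore minimizes
\[
u^\top\mathsf Du+\sigma^2\|\mathsf H(u-\one)\|^2.
\]
The minimizer is $u=\one-\xi$, where $(\mathsf D+\sigma^2\mathsf H^2)\xi=\mathsf D\one$. Let $\xi^0=(I+\sigma^2\mathsf H^2)^{-1}\one$. Then
\[
(\mathsf D+\sigma^2\mathsf H^2)(\xi-\xi^0)=(\mathsf D-I)(\one-\xi^0),
\]
so $\|\xi-\xi^0\|_2=O(m^{3/2}/\gamma)\to0$. By Lemma~\ref{lem:hilbert}, $u_0\to2$ as $\gamma\to\infty$.

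\emph{Instability.} The MPC law is linear, say $u_t=\sum_{k=1}^dF_ku_{t-k}$. We have just shown that $\sum_kF_k>1$ for large $\gamma$. By the intermediate value theorem, $\sum_kF_k\lambda^{-k}=1$ for some real $\lambda>1$. Then $u_t=\lambda^t$ is an unbounded closed-loop trajectory.
\end{proof}

\end{document}
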